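\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the small-time expansions\\ for local jump-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ solve a stochastic differential equation driven by a Wiener process and an independent L\'evy process whose L\'evy density is smooth away from the origin. Figueroa-L\'opez, Luo and Ouyang obtained second-order small-time expansions for the tail distribution and the transition density of $X$, using Malliavin calculus, stochastic flows and time reversal. We deduce both expansions from Dynkin's formula and one elementary resolvent estimate, which is proved by a commutator argument in Sobolev spaces. The same proof gives expansions of every order and does not need the jump maps to be invertible.

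\medskip\noindent
\emph{Keywords:} Dynkin's formula; jump-diffusions; resolvent estimates; small-time expansions; transition densities.
\end{abstract}

\section{Introduction}

A Markov process with jumps reaches a distant point in a short time mainly by jumping there. L\'eandre \cite{Le} made this precise for pure-jump equations: off the diagonal, the transition density is asymptotic to $t$ times the density of the jump kernel. His method is to condition on the number of large jumps and to control the remaining process by Malliavin calculus. For L\'evy processes, expansions of higher order were established by Figueroa-L\'opez and Houdr\'e \cite{FH} and by Figueroa-L\'opez, Gong and Houdr\'e \cite{FGH}, who combined this conditioning with a smooth truncation of the jumps and an iterated Dynkin formula.

The state-dependent case was treated by Figueroa-L\'opez, Luo and Ouyang \cite{FLO}. For a jump-diffusion $X$ started at $x$, and for $y>0$, their main results (Theorems 4.1 and 5.2 there) are
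\begin{align}
\PP(X_t\ge x+y)&=tA_1(x;y)+\frac{t^2}{2}A_2(x;y)+O(t^3),\label{tail}\\
p_t(x+y;x)&=t\,a_1(x;y)+\frac{t^2}{2}a_2(x;y)+O(t^3),\label{dens}
\end{align}
with explicit coefficients. Their proof analyzes separately the paths with zero, one, two and more large jumps. It requires an exponential martingale inequality, Malliavin calculus on the Wiener--Poisson space, and moment bounds for the inverse stochastic flow, obtained by time reversal. Figueroa-L\'opez and Luo \cite{FL} later simplified the one-jump term in (\ref{tail}) and allowed state-dependent jump intensities. Their argument still rests on the flow and its time reversal, and it concerns (\ref{tail}) only.

The purpose of this note is to prove (\ref{tail}) and (\ref{dens}) together, with none of these tools. Let $L$ be the generator of $X$. For smooth $f$, Dynkin's formula expands $\E f(X_t)$ to any order. The only difficulty is that its remainder involves many derivatives of $f$, whereas we want $f$ to be an indicator or a Dirac mass. We show that, \emph{if $f$ is supported away from $x$, the remainder is controlled by every negative Sobolev norm of $f$}. By Laplace inversion it suffices to prove such a bound for the resolvent. There it follows by gaining one derivative at a time, from three observations: the small jumps are a small perturbation of the diffusion operator, their commutator with a cutoff function has order one, and the large jumps have a smooth kernel.

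The ingredients have a long history. The smooth truncation and the iterated Dynkin formula are used as in \cite{FH,FGH,FLO}. Treating the integral part of a generator as a perturbation of its elliptic part goes back at least to Bony, Courr\`ege and Priouret \cite{BCP} and Stroock \cite{St}; see also Garroni and Menaldi \cite{GM} and, for L\'evy-driven equations, Chen and Jakobsen \cite{CJ}. The commutator induction imitates the classical proof of interior elliptic regularity (Folland \cite{Fo}, Chapter 6). Passing from the resolvent to heat expansions is standard in spectral geometry (Gilkey \cite{Gi}), where off-diagonal Taylor expansions are known for certain nonlocal operators (B\"ar and Moroianu \cite{BM}). That theory needs smooth symbols, which our assumptions do not provide. What is added here is the observation that these devices, in their most elementary form, suffice for the theorems of \cite{FLO}. Besides well-posedness of the equation and It\^o's formula, we quote only the Lax--Milgram lemma, basic properties of Sobolev spaces on $\R$, and the inverse Laplace transform of a power.

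Section \ref{setup} fixes the model and the notation. Section \ref{tools} contains the resolvent estimate and the resulting bound for the remainder. The two expansions are stated in Sections \ref{sectail} and \ref{secdens} and deduced in Appendix \ref{appA}. Appendix \ref{appB}, which is not needed for either theorem, shows that (\ref{tail}) persists when the diffusion coefficient is allowed to vanish.

\section{Model, assumptions and notation}\label{setup}

Let $W$ be a Wiener process and $M$ an independent Poisson random measure with mean measure $\mathrm{d}t\,h(\zeta)\dd\zeta$, where $\int(1\wedge\zeta^2)h(\zeta)\dd\zeta<\infty$. Let $\bar M$ be the compensated measure. We fix $x\in\R$ and consider the solution of
\begin{equation}\label{sde}
\begin{split}
X_t=x&+\int_0^t b(X_\tau)\dd\tau+\int_0^t\sigma(X_\tau)\dd W_\tau\\
&+\int_0^t\!\!\int_{|\zeta|>1}\gamma(X_{\tau-},\zeta)M(\mathrm{d}\tau,\mathrm{d}\zeta)
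+\int_0^t\!\!\int_{|\zeta|\le1}\gamma(X_{\tau-},\zeta)\bar M(\mathrm{d}\tau,\mathrm{d}\zeta).
\end{split}
\end{equation}
Write $C_b^n$ for the functions whose derivatives of orders $0,\dots,n$ are bounded and continuous. We assume, for some $\delta>0$:
\begin{itemize}
\item[(C1)] $h\in C^\infty(\R\setminus\{0\})$, and $\sup_{|\zeta|>\eps}|h^{(n)}(\zeta)|<\infty$ for all $\eps>0$ and $n\ge0$.
\item[(C2)] $\gamma(u,\zeta)$ is smooth, its partial derivatives of all orders $n\ge1$ are bounded, $\gamma(u,0)=0$, and $|\partial_\zeta\gamma|\ge\delta$.
\item[(C3)] $b$ and $v:=\sigma^2/2$ belong to $C_b^\infty$.
\item[(C4)] $\sigma\ge\delta$.
\end{itemize}
These are the conditions of \cite{FLO}, except that we have dropped the requirements $h>0$ and $|1+\partial_u\gamma|\ge\delta$. They make (\ref{sde}) well posed (Applebaum \cite{Ap}, Chapter 6).

By (C2), $|\partial_u^j\gamma(u,\zeta)|\le C_j|\zeta|$ for all $j\ge0$. In particular $|\gamma(u,\zeta)|\le\kappa|\zeta|$ for a constant $\kappa$. Throughout, $\eps\in(0,1)$ is so small that $|\partial_u\gamma|\le1/2$ for $|\zeta|\le\eps$. For such $\zeta$, the map $u\mapsto u+\gamma(u,\zeta)$ is an increasing diffeomorphism, and we denote its inverse by $\bar\gamma(\cdot,\zeta)$. Take a smooth $\phi_\eps$ with $\mathbf 1_{|\zeta|\ge\eps}\le\phi_\eps\le\mathbf 1_{|\zeta|\ge\eps/2}$, and set
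\[
h_\eps:=\phi_\eps h,\qquad \bar h_\eps:=h-h_\eps,\qquad \lambda_\eps:=\int h_\eps\dd\zeta,\qquad
b_\eps(u):=b(u)-\int_{|\zeta|\le1}\gamma(u,\zeta)h_\eps(\zeta)\dd\zeta .
\]
Then $b_\eps\in C_b^\infty$, and for each $\eps$ the generator of $X$ splits as
\begin{equation}\label{split}
L=L_\eps-\lambda_\eps+K_\eps,\qquad L_\eps f:=vf''+b_\eps f'+\calI_\eps f,
\end{equation}
where, with $\gamma=\gamma(u,\zeta)$,
\begin{align}
\calI_\eps f(u)&:=\int\big[f(u+\gamma)-f(u)-\gamma f'(u)\big]\bar h_\eps\dd\zeta
=\int\!\!\int_0^1(1-\theta)\gamma^2f''(u+\theta\gamma)\dd\theta\,\bar h_\eps\dd\zeta,\label{Ieps}\\
K_\eps f(u)&:=\int f(u+\gamma)h_\eps\dd\zeta .\notag
\end{align}
These formulas show that $L$ is bounded from $C_b^{n+2}$ to $C_b^n$, and that $L_\eps f$ is supported within distance $\kappa\eps$ of $\supp f$. It\^o's formula gives Dynkin's formula,
\begin{equation}\label{dynkin}
\E f(X_t)=f(x)+\int_0^t\E Lf(X_\tau)\dd\tau,\qquad f\in C_b^2 .
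\end{equation}

By (C2), $\zeta\mapsto\gamma(u,\zeta)$ has an inverse $\gamma^{-1}(u,\cdot)$, and all derivatives of $\gamma^{-1}$ of order at least one are bounded. The L\'evy density of $X$ is
\[
g(u;y):=h\big(\gamma^{-1}(u,y)\big)\,\big|\partial_\zeta\gamma\big(u,\gamma^{-1}(u,y)\big)\big|^{-1},\qquad y\ne0 .
\]
Let $g_\eps$ be given by the same formula with $h_\eps$ in place of $h$. Then $g_\eps\in C_b^\infty(\R^2)$, $g_\eps(u;y)=g(u;y)$ for $|y|\ge\kappa\eps$, and
\begin{equation}\label{kernel}
K_\eps f(u)=\int g_\eps(u;z-u)f(z)\dd z .
\end{equation}

For $s\in\mathbb Z$, let $\|\cdot\|_s$ be the norm of the complex Sobolev space $H^s=H^s(\R)$. Recall that $H^{-s}$ is dual to $H^s$, that $H^{n+1}\subset C_b^n$, and that multiplication by $\chi\in C_b^\infty$ has norm at most $C_s\|\chi\|_{C_b^{|s|}}$ on $H^s$. If $f$ is supported in a fixed compact set, we may insert a cutoff function in (\ref{kernel}), and duality yields
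\begin{equation}\label{Ksmooth}
\|K_\eps f\|_{C_b^n}\le C\|f\|_s\qquad\text{for all } n\ge0,\ s\in\mathbb Z .
\end{equation}
Constants $C$ never depend on the test functions, on $t\in(0,1]$, or on the parameter $q$ below.

\section{Analytic tools}\label{tools}

\subsection{The small jumps as a perturbation}

\begin{lmma}\label{small}
Let $s\le1$, $\psi\in H^3$ and $\chi\in C_c^\infty$. Then, with $C_s$ independent of $\eps$,
\[
\|\calI_\eps\psi\|_s\le C_s\Big(\int\zeta^2\bar h_\eps\dd\zeta\Big)\|\psi\|_{s+2},
\qquad
\|\calI_\eps(\chi\psi)-\chi\calI_\eps\psi\|_s\le C\|\psi\|_{s+1}.
\]
\end{lmma}

\begin{proof}
For $\theta\in[0,1]$ and $|\zeta|\le\eps$, let $\Phi_\theta(u):=u+\theta\gamma(u,\zeta)$. Then $1/2\le\Phi_\theta'\le3/2$, and the higher derivatives of $\Phi_\theta$ and $\Phi_\theta^{-1}$ are uniformly bounded. Hence $\psi\mapsto\psi\circ\Phi_\theta$ is uniformly bounded on each $H^s$. For $s\ge0$ this is the chain rule, and for $s<0$ it follows because the transposed map is $\varphi\mapsto(\Phi_\theta^{-1})'\,\varphi\circ\Phi_\theta^{-1}$. Multiplication by $\gamma(\cdot,\zeta)$ has norm $O(|\zeta|)$ on $H^s$, so (\ref{Ieps}) gives the first bound. For the second, write
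\[
\calI_\eps(\chi\psi)-\chi\calI_\eps\psi=\psi\,\calI_\eps\chi+\int(\chi\circ\Phi_1-\chi)(\psi\circ\Phi_1-\psi)\,\bar h_\eps\dd\zeta .
\]
Here $\calI_\eps\chi\in C_b^\infty$, the factor $\chi\circ\Phi_1-\chi$ is $O(|\zeta|)$ in every $C_b^n$, and $\psi\circ\Phi_1-\psi=\gamma\int_0^1\psi'\circ\Phi_\theta\dd\theta$ has $H^s$ norm at most $C|\zeta|\,\|\psi\|_{s+1}$.
\end{proof}

Let $\calE\psi:=(v\psi')'$. The next lemma is the only place where (C4) is used in the estimates.

\begin{lmma}\label{solve}
Let $s\le1$, and let $\eps$ be small enough, depending on $s$. For every $f\in H^1$ and every $q\in\mathbb C$ with $\re q\ge1$, there is $\psi\in H^3$ such that
\[
(q-\calE-\calI_\eps)\psi=f,\qquad \|\psi\|_{s+2}\le C\|f\|_s .
\]
\end{lmma}

\begin{proof}
We first check that $S_q:=(q-\calE)^{-1}$ satisfies
\begin{equation}\label{Sq}
\|S_qf\|_{n+2}\le C_n\|f\|_n\qquad(n\in\mathbb Z,\ \re q\ge1).
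\end{equation}
For $n=-1$, existence and the bound follow from the Lax--Milgram lemma, since $\re\int(q|\psi|^2+v|\psi'|^2)\ge c\|\psi\|_1^2$. Let $n\ge0$, assume (\ref{Sq}) for $n-1$, and let $\psi=S_qf$ with $f\in H^n$. The equation $(v\psi')'=q\psi-f$ shows that $\psi\in H^{n+2}$. Differentiating it gives $\psi'=S_q(f'+(v'\psi')')$, so
\[
\|\psi'\|_{n+1}\le C(\|f\|_n+\|\psi\|_{n+1})\le C\|f\|_n .
\]
This proves (\ref{Sq}) for $n\ge-1$. The case $n\le-2$ follows by duality, because $\int\varphi\,S_qf=\int f\,S_q\varphi$.

Now $\int\zeta^2\bar h_\eps\dd\zeta\to0$ as $\eps\to0$. By Lemma \ref{small} and (\ref{Sq}), for small $\eps$ the operator $\calI_\eps S_q$ has norm at most $1/2$ for both $\|\cdot\|_1$ and $\|\cdot\|_s$, uniformly in $q$. Take $\psi:=S_q\sum_{j\ge0}(\calI_\eps S_q)^jf$.
\end{proof}

\subsection{The resolvent away from the starting point}

For bounded continuous $f$ and $\re q\ge1$, let
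\[
r_q(f):=\int_0^\infty e^{-qt}\,\E f(X_t)\dd t .
\]
Clearly $|r_q(f)|\le\|f\|_\infty$. The Laplace transform of (\ref{dynkin}) reads
\begin{equation}\label{resid}
r_q\big((q-L)f\big)=f(x),\qquad f\in C_b^2 .
\end{equation}
The following estimate is the heart of the proof.

\begin{prop}\label{key}
Let $U\subset\R\setminus\{x\}$ be compact, $s\le1$ and $k\ge0$. Then, for all smooth $f$ supported in $U$ and all $q$ with $\re q\ge1$,
\[
|L^kf(x)|+|r_q(L^kf)|\le C\|f\|_s .
\]
\end{prop}

\begin{proof}
\emph{The case $k=0$.} Here $f(x)=0$. We show by downward induction on $s$ that, for every $U$, the bound $|r_q(f)|\le C\|f\|_s$ holds for all $f\in H^1$ supported in $U$. For $s=1$ it holds because $\|f\|_\infty\le C\|f\|_1$. Assume it for some $s\le1$.

Choose $\chi\in C_c^\infty(\R\setminus\{x\})$ equal to $1$ on $U$. Take $\eps$ so small that Lemma \ref{solve} applies with index $s-1$ and the closed $\kappa\eps$-neighborhood $V$ of $\supp\chi$ does not contain $x$. Given $f$, that lemma provides $\psi\in H^3\subset C_b^2$ with $(q-\calE-\calI_\eps)\psi=f$ and $\|\psi\|_{s+1}\le C\|f\|_{s-1}$. Multiplying the equation by $\chi$ and using (\ref{split}), we get
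\begin{equation}\label{local}
f=(q-L)(\chi\psi)+K_\eps(\chi\psi)+B\psi,\qquad
B\psi:=(L_\eps-\lambda_\eps)(\chi\psi)-\chi(\calE+\calI_\eps)\psi .
\end{equation}
The terms $v\chi\psi''$ cancel in $B\psi$. What remains is a first-order differential expression plus the commutator of Lemma \ref{small}. Thus $B\psi$ belongs to $H^1$, is supported in $V$, and satisfies $\|B\psi\|_s\le C\|\psi\|_{s+1}$.

Apply $r_q$ to (\ref{local}). By (\ref{resid}), the first term gives $\chi(x)\psi(x)=0$. Using (\ref{Ksmooth}) for the second term and the induction hypothesis on $V$ for the third,
\[
|r_q(f)|\le\|K_\eps(\chi\psi)\|_\infty+C\|B\psi\|_s\le C\|\psi\|_{s+1}\le C\|f\|_{s-1}.
\]

\emph{From $k$ to $k+1$.} Take $\kappa\eps<\operatorname{dist}(x,U)$ and write
\[
L^{k+1}f=L^k(L_\eps-\lambda_\eps)f+L^kK_\eps f .
\]
The function $(L_\eps-\lambda_\eps)f$ is smooth and supported in a fixed compact set not containing $x$. By Lemma \ref{small}, its $H^{s-2}$ norm is at most $C\|f\|_s$. So the induction hypothesis, with index $s-2$, handles the first term. For the second, (\ref{Ksmooth}) gives $\|L^kK_\eps f\|_\infty\le C\|K_\eps f\|_{C_b^{2k}}\le C\|f\|_s$.
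\end{proof}

\subsection{The remainder in Dynkin's formula}

For $f\in C_b^\infty$ and $N\ge1$, iteration of (\ref{dynkin}) gives
\begin{equation}\label{iter}
\calR_t^N(f):=\E f(X_t)-\sum_{k=0}^{N-1}\frac{t^k}{k!}L^kf(x)=\int_0^t\frac{(t-\tau)^{N-1}}{(N-1)!}\,\E L^Nf(X_\tau)\dd\tau .
\end{equation}

\begin{prop}\label{allorders}
On $\R\setminus\{x\}$, the law of $X_t$, $0<t\le1$, has a smooth density $p_t=p_t(\cdot\,;x)$, and there are smooth functions $\alpha_k$ such that $L^kf(x)=\int\alpha_kf$ for $f\in C_c^\infty(\R\setminus\{x\})$. For all $N\ge1$, $j\ge0$ and compact $U\subset\R\setminus\{x\}$,
\[
\sup_{z\in U}\Big|\partial_z^j\Big(p_t(z)-\sum_{k=1}^{N-1}\frac{t^k}{k!}\alpha_k(z)\Big)\Big|\le Ct^N .
\]
\end{prop}

\begin{proof}
Let $q=1/t+i\xi$. For all real $\theta$ we have the absolutely convergent inversion formula $\theta_+^N/N!=(2\pi)^{-1}\int e^{q\theta}q^{-N-1}\dd\xi$. Insert it in (\ref{iter}) with $\theta=t-\tau$. By Fubini's theorem,
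\[
\calR_t^{N+1}(f)=\frac1{2\pi}\int e^{qt}q^{-N-1}\,r_q(L^{N+1}f)\dd\xi .
\]
Here $|e^{qt}|=e$ and $\int|q|^{-N-1}\dd\xi=c_Nt^N$. Also $\calR_t^N(f)=\calR_t^{N+1}(f)+t^NL^Nf(x)/N!$. So Proposition \ref{key} gives, for every $n\ge1$ and all smooth $f$ supported in a given compact subset of $\R\setminus\{x\}$,
\[
|L^kf(x)|\le C\|f\|_{-n},\qquad |\calR_t^N(f)|\le Ct^N\|f\|_{-n}.
\]
By duality, after multiplication by any $\chi\in C_c^\infty(\R\setminus\{x\})$, the distributions $f\mapsto L^kf(x)$ and $t^{-N}\calR_t^N$ are bounded in $H^n\subset C_b^{n-1}$, uniformly in $t$. Since $n$ is arbitrary and $\calR_t^1$ is the law of $X_t$ away from $x$, all the assertions follow.
\end{proof}

\section{Expansion of the tail distribution}\label{sectail}

In the next two statements, $g$, $A_1$ and their derivatives are evaluated at $(x;y)$ unless other arguments are shown.

\begin{thrm}\label{ThTail}
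Assume \textup{(C1)--(C4)}, and let $x\in\R$ and $y>0$. Then \textup{(\ref{tail})} holds as $t\to0$, with
\[
A_1(x;y)=\int_y^\infty g(x;w)\dd w=\int_{\{\gamma(x,\zeta)\ge y\}}h(\zeta)\dd\zeta,\qquad A_2=\calD+\calJ_1+\calJ_2,
\]
where, for every small enough $\eps$,
\begin{align*}
\calD&=b_\eps(x)(\partial_xA_1+g)+b_\eps(x+y)g+v(x)\big(\partial_x^2A_1+2\partial_xg-\partial_yg\big)-\partial_y\big(v(x+y)g\big),\\
\calJ_1&=\int\Big[A_1\big(x+\gamma(x,\zeta);y-\gamma(x,\zeta)\big)+A_1\big(x;\bar\gamma(x+y,\zeta)-x\big)-2A_1\\
&\hspace{4em}-\gamma(x,\zeta)(\partial_xA_1+g)-\gamma(x+y,\zeta)g\Big]\bar h_\eps(\zeta)\dd\zeta,\\
\calJ_2&=\int\!\!\int_{y-\gamma(x,\zeta)}^\infty g_\eps\big(x+\gamma(x,\zeta);w\big)\dd w\,h_\eps(\zeta)\dd\zeta-2\lambda_\eps A_1 .
\end{align*}
More generally, there are functions $A_k(x;\cdot)\in C^\infty(0,\infty)$ such that, for every $N\ge1$ and locally uniformly in $y>0$,
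\[
\PP(X_t\ge x+y)=\sum_{k=1}^{N-1}\frac{t^k}{k!}A_k(x;y)+O(t^N).
\]
\end{thrm}

\begin{remk}
These are the coefficients of \cite{FLO}. There the first term of $\calJ_2$, and that of $\Im_2$ below, is printed with $g$ in place of $g_\eps$. It has to be read as above. The quantity computed in Appendix A of \cite{FLO} is our $\calJ_2$, while with $g$ the inner integral would be infinite whenever $\gamma(x,\zeta)>y$ and $\int h=\infty$.
\end{remk}

\section{Expansion of the transition density}\label{secdens}

\begin{thrm}\label{ThDens}
Under the hypotheses of Theorem \ref{ThTail}, the density $p_t(x+y;x)=-\partial_y\PP(X_t\ge x+y)$ exists, and \textup{(\ref{dens})} holds as $t\to0$, with $a_1=g$ and $a_2=-\partial_y\calD+\Im_1+\Im_2$, where
\begin{align*}
\Im_1&=\int\Big[g\big(x+\gamma(x,\zeta);y-\gamma(x,\zeta)\big)+g\big(x;\bar\gamma(x+y,\zeta)-x\big)\,\partial_y\bar\gamma(x+y,\zeta)-2g\\
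&\hspace{4em}-\gamma(x,\zeta)(\partial_xg-\partial_yg)+\partial_y\big(\gamma(x+y,\zeta)g\big)\Big]\bar h_\eps(\zeta)\dd\zeta,\\
\Im_2&=\int g_\eps\big(x+\gamma(x,\zeta);y-\gamma(x,\zeta)\big)h_\eps(\zeta)\dd\zeta-2\lambda_\eps g .
\end{align*}
More generally, the expansion of order $N$ in Theorem \ref{ThTail} may be differentiated in $y$ any number of times, and the remainder is still $O(t^N)$.
\end{thrm}

\appendix

\section{Proof of the two expansions}\label{appA}

\subsection{Existence of the expansions}

Let $F_t(z):=\PP(X_t\ge z)$ for $z>x$. Fix a smooth $f_0$ equal to $0$ on $(-\infty,x+1]$ and to $1$ on $[x+2,\infty)$. The function $\mathbf 1_{[z,\infty)}-f_0$ is bounded and has compact support in $(x,\infty)$, and
\[
F_t(z)=\E f_0(X_t)+\int(\mathbf 1_{[z,\infty)}-f_0)\,p_t .
\]
Expanding the first term by (\ref{iter}) and the second by Proposition \ref{allorders}, we get, locally uniformly in $z>x$,
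\begin{equation}\label{Tk}
F_t(z)=\sum_{k=1}^{N-1}\frac{t^k}{k!}T_k(z)+O(t^N),\qquad
T_k(z):=L^kf_0(x)+\int(\mathbf 1_{[z,\infty)}-f_0)\,\alpha_k .
\end{equation}
Since $F_t'=-p_t$ and $T_k'=-\alpha_k$, Proposition \ref{allorders} also shows that (\ref{Tk}) may be differentiated any number of times. This proves both theorems with $A_k(x;y)=T_k(x+y)$ and $a_k=-\partial_yA_k$, apart from the formulas for the first two coefficients.

\subsection{The first two coefficients}

Fix $y>0$ and take $\kappa\eps<y/4$. Let $\varphi\in C_c^\infty(x+y/2,\infty)$ and $f(u):=\int_{-\infty}^u\varphi$. Then $\E f(X_t)=\int\varphi F_t$, and comparison of (\ref{iter}) with (\ref{Tk}) gives
\begin{equation}\label{ident}
\int\varphi\,T_k=L^kf(x).
\end{equation}
Both $f$ and $(L_\eps-\lambda_\eps)f$ vanish on $(-\infty,x+y/4]$. For such functions, $L$ and $K_\eps$ agree at $x$. Hence
\begin{equation}\label{L2}
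Lf(x)=K_\eps f(x),\qquad L^2f(x)=LK_\eps f(x)+K_\eps(L_\eps-\lambda_\eps)f(x).
\end{equation}
Let $G(u,z):=\int_{z-u}^\infty g_\eps(u;w)\dd w$. This is the integral of $h_\eps$ over a half-line with endpoint $\gamma^{-1}(u,z-u)$, so $G\in C_b^\infty(\R^2)$. By (\ref{kernel}),
\begin{equation}\label{KG}
K_\eps f(u)=\int\varphi(z)G(u,z)\dd z,\qquad K_\eps L_\eps f(x)=-\int\partial_zG(x,z)\,L_\eps f(z)\dd z .
\end{equation}

To evaluate the last integral we use the following identity, valid for any $T\in C^\infty(x,\infty)$ (the operator $\widehat L_\eps$ also underlies Lemma A.1 of \cite{FLO}):
\begin{gather}
-\int T'\,L_\eps f=\int\varphi\,\widehat L_\eps T,\label{dual}\\
\widehat L_\eps T(z):=(vT')'(z)-b_\eps(z)T'(z)+\int\big[T(\bar\gamma(z,\zeta))-T(z)+\gamma(z,\zeta)T'(z)\big]\bar h_\eps(\zeta)\dd\zeta .\notag
\end{gather}
The bracket is smooth in $(z,\zeta)$ and vanishes to second order at $\zeta=0$, because $\bar\gamma(z,0)=z$ and $\partial_\zeta\bar\gamma(z,0)=-\partial_\zeta\gamma(z,0)$. So the bracket and its $z$-derivatives are $O(\zeta^2)$, locally uniformly in $z$. For the local terms, (\ref{dual}) is an integration by parts. For the jump term, fix $\zeta$ and note that
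\[
f(u+\gamma(u,\zeta))-f(u)=\int\varphi(z)\big(\mathbf 1_{u\ge\bar\gamma(z,\zeta)}-\mathbf 1_{u\ge z}\big)\dd z .
\]
Integrating against $-T'(u)\dd u$ gives $\int\varphi(z)[T(\bar\gamma(z,\zeta))-T(z)]\dd z$. The compensator $-\gamma f'=-\gamma\varphi$ contributes $\int\varphi\gamma T'$. Integration in $\zeta$ then yields (\ref{dual}).

Since $\varphi$ is arbitrary, (\ref{ident})--(\ref{dual}) show that, for $z>x+y/2$,
\begin{equation}\label{T12}
T_1(z)=G(x,z),\qquad T_2(z)=\big[LG(\cdot,z)\big](x)+\big[(\widehat L_\eps-\lambda_\eps)G(x,\cdot)\big](z).
\end{equation}
Now $G(u,z)=\int_{z-u}^\infty g(u;w)\dd w$ whenever $z-u\ge\kappa\eps$. So at $(u,z)=(x,x+y)$,
\[
G=A_1,\qquad \partial_zG=-g,\qquad \partial_uG=\partial_xA_1+g,\qquad \partial_u^2G=\partial_x^2A_1+2\partial_xg-\partial_yg .
\]
Substitute these in (\ref{T12}), with $L=L_\eps-\lambda_\eps+K_\eps$. The differential parts of $L_\eps$ and $\widehat L_\eps$ give $\calD$, their integral parts give $\calJ_1$, and $K_\eps-2\lambda_\eps$ gives $\calJ_2$. Finally, we may differentiate in $y$ under the integral signs, since the differentiated integrands are $O(\zeta^2)$ in $\calJ_1$ and bounded in $\calJ_2$. This gives $-\partial_y\calJ_i=\Im_i$ for $i=1,2$, and completes the proof of Theorems \ref{ThTail} and \ref{ThDens}.\qed

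\section{The tail expansion for a degenerate diffusion coefficient}\label{appB}

Both theorems of \cite{FLO} are stated with $\sigma\ge\delta$, but it is remarked there that the tail expansion does not need this condition. We recover this by vanishing viscosity and the maximum principle.

\begin{prop}
Assume \textup{(C1)--(C3)} and that $\sigma$ is Lipschitz. Then \textup{(\ref{tail})} holds, with the coefficients of Theorem \ref{ThTail}.
\end{prop}

\begin{proof}
For $\eta\in(0,1]$, add to (\ref{sde}) an independent Wiener process multiplied by $\eta$, and call the solution $X^\eta$. This replaces $v$ by $v+\eta^2/2$. The preceding arguments used the process only through (\ref{dynkin}), so they apply to $X^\eta$. Below, $L$, $\widehat L_\eps$, $F_t$ and $T_k$ refer to $X^\eta$, and all constants are independent of $\eta$. Put
\[
\rho:=y/16,\qquad J_i:=[x+y-i\rho,\,x+y+i\rho],\qquad w(t,z):=F_t(z)-tT_1(z)-\tfrac12t^2T_2(z),
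\]
and take $\kappa\eps<\rho$. It suffices to prove $|w|\le Ct^3$ on $J_1$. Indeed, as $\eta\to0$, the coefficients (\ref{T12}) converge, and $X_t^\eta\to X_t$ in probability by Gronwall's lemma. The bound then passes to the continuity points of $z\mapsto\PP(X_t\ge z)$, and to $x+y$ by left continuity.

For fixed $\eta$, the $z$-derivatives of $F_t$ are bounded on $[0,1]\times J_7$ by Proposition \ref{allorders}. As $t\mapsto F_t$ is weakly continuous, they are jointly continuous by the Arzel\`a--Ascoli theorem. Let $\mathcal P:=\partial_t-\widehat L_\eps+\lambda_\eps$. By (\ref{dynkin}), (\ref{KG}) and (\ref{dual}) with $T=F_t$, we have $\mathcal PF_t(z)=\E G(X_t^\eta,z)$ on $J_6$. So, by (\ref{T12}) and (\ref{iter}),
\[
\mathcal Pw=\calR_t^2\big(G(\cdot,z)\big)+\tfrac12t^2(\widehat L_\eps-\lambda_\eps)T_2,\qquad |\mathcal Pw|\le C_1t^2\quad\text{on }(0,1]\times J_6,
\]
for some $C_1>0$. Also $w(0,\cdot)=0$.

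Fix $t$, let $m_i:=\max_{[0,t]\times J_i}|w|$, and let $i\in\{1,3,5\}$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $J_i$ and to $1$ outside the interior of $J_{i+1}$. Choose $C_2$ with $|\widehat L_\eps\chi|\le C_2$ on $J_6$, and set
\[
\beta(\tau,z):=m_{i+2}\,(\chi(z)+C_2\tau)+C_1\tau^3 .
\]
Then $\mathcal P(\beta\pm w)>0$ on $(0,t]\times J_{i+1}$. A negative minimum of $\beta\pm w$ over $[0,t]\times J_{i+2}$ could only occur with $\tau>0$ and $z$ interior to $J_{i+1}$. At such a point $\partial_\tau(\beta\pm w)\le0$, and $\widehat L_\eps(\beta\pm w)\ge0$ because $\bar\gamma(z,\zeta)\in J_{i+2}$ for $|\zeta|\le\eps$. This would give $\mathcal P(\beta\pm w)\le0$, a contradiction. Hence $|w|\le\beta$, and so
\[
m_i\le C_2\,t\,m_{i+2}+C_1t^3 .
\]
Since $m_7\le C$, three applications give $m_1\le Ct^3$.
\end{proof}

\end{document}
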